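\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{The maximum number of cycles in planar and general graphs\\ of given cyclomatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1981, Entringer and Slater conjectured that the maximum number of cycles in a connected graph with $n$ vertices and $n+r-1$ edges, taken over all $n$, is $(1+o(1))2^{r-1}$. Aldred and Thomassen confirmed this for planar graphs. We prove the conjecture and, for all sufficiently large $r$, find the exact maximum and all extremal graphs, both in general and among planar graphs. The same formulas give the maximum number of induced cycles whenever $n\geq 5r-5$.
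\end{abstract}

\section{Introduction}

How many cycles can a sparse graph have? For cycles of a fixed length in an $n$-vertex planar graph, the question goes back to Hakimi and Schmeichel \cite{HS}, who answered it for triangles and $4$-cycles. Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora \cite{pent} settled the case of $5$-cycles, and asymptotic results for longer cycles can be found in \cite{CM,Lv,HMW,LW}. The maximum number of induced $5$-cycles was found for large $n$ by Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia and Zamora \cite{GGJ} and, independently, by Savery \cite{Sav}.

Exact results are rarer when cycles of all lengths are counted together. Morrison and Scott \cite{MS} obtained one for induced cycles in arbitrary $n$-vertex graphs. For sparse graphs, the classical parameter is the \emph{cyclomatic number}, which for a connected graph $G$ equals $r=|E(G)|-|V(G)|+1$. In a plane graph this is the number of bounded faces. Write $c(G)$ for the number of cycles in $G$, and let $\psi(r)$ be the maximum of $c(G)$ over all connected graphs with cyclomatic number $r$. Exactly $2^r$ edge sets of such a graph have even degree at every vertex, which gives the bound $\psi(r)\leq 2^r-1$ of Ahrens \cite{Ahr} from 1897. In the other direction, the following is known.

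\begin{theorem}[Entringer and Slater \cite{ES}]\label{thm:ES}
For $r\geq 3$, we have $\psi(r)\geq 2^{r-1}+r^2-3r+3$.
\end{theorem}

\begin{conjecture}[Entringer and Slater \cite{ES}]\label{conj}
$\psi(r)=(1+o(1))2^{r-1}$.
\end{conjecture}

To our knowledge, the strongest previous result towards this conjecture is the following.

\begin{theorem}[Aldred and Thomassen \cite{AT}]
We have $\psi(r)\leq \frac{15}{16}2^r$. A connected planar graph with cyclomatic number $r$ has at most $(1+o(1))2^{r-1}$ cycles.
\end{theorem}

In this paper we prove Conjecture \ref{conj}, and we solve both the general and the planar problem exactly for large $r$. The answer to the general problem is the following function.

\begin{definition}
For $q\geq 2$, let
$$h(r)=\begin{cases}2^{r-1}+(4q+1)2^{q-1}-3q & \text{if } r=2q+1,\\
2^{r-1}+(4q+9)2^{q-1}-3q-4 & \text{if } r=2q+2.\end{cases}$$
\end{definition}

Thus $h(r)=2^{r-1}+\Theta(r2^{r/2})$. The \emph{core} of a graph is what remains after repeatedly deleting vertices of degree one. The graph $H_r$ is defined below.

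\begin{theorem}\label{thm:main}
If $r$ is sufficiently large, then a connected graph with cyclomatic number $r$ has at most $h(r)$ cycles. Equality holds if and only if its core is a subdivision of $H_r$.
\end{theorem}

\begin{theorem}\label{thm:planar}
If $r$ is sufficiently large, then a connected planar graph with cyclomatic number $r$ has at most $2^{r-1}+(r-1)(r-2)$ cycles. Equality holds if and only if its core is a subdivision of the prism $C_{r-1}\,\square\,K_2$.
\end{theorem}

Both $H_r$ and the prism have $2r-2$ vertices and $3r-3$ edges. Once every edge is subdivided, all their cycles are induced. This gives the first part of the next corollary. The second part is the planar dual of Theorem \ref{thm:planar}.

\begin{corollary}
\begin{enumerate}[label=(\roman*)]
\item Let $r$ be sufficiently large and $n\geq 5r-5$. The maximum number of induced cycles in a connected graph with $n$ vertices and $n+r-1$ edges is $h(r)$. Among planar graphs, it is $2^{r-1}+(r-1)(r-2)$.
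\item For sufficiently large $n$, the maximum number of minimal edge cuts in a connected planar graph on $n$ vertices is $2^{n-2}+(n-2)(n-3)$.
\end{enumerate}
\end{corollary}

We now describe the extremal graphs. They are ladders, closed up into a ring, in which some pairs of neighbouring rungs cross. For a vertex set $U$, let $\delta(U)$ be the set of edges with exactly one end in $U$.

\begin{definition}
A \emph{chain} in a cubic graph is a vertex set partitioned into \emph{blocks} $B_1,\dots,B_k$, together with pairwise disjoint sets $S_0,\dots,S_k$ of two edges each, such that $\delta(B_i)=S_{i-1}\cup S_i$ and each $B_i$ is of one of two types:
\begin{itemize}
\item a \emph{rung}: two adjacent vertices, each incident with one edge of $S_{i-1}$ and one edge of $S_i$;
\item a \emph{square}: a $4$-cycle $abcd$ in which $a,c$ are incident with $S_{i-1}$ and $b,d$ with $S_i$.
\end{itemize}
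The \emph{length} of a chain is half its number of vertices. A \emph{ring} is a cubic graph whose whole vertex set is partitioned in the same way into $k\geq 3$ blocks, except that now $S_k=S_0$. For $r\geq 6$, let $H_r$ be the ring on $2r-2$ vertices with at most one rung.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick](0,0)--(8.5,0) (0,1.2)--(8.5,1.2);
\draw[thick](1,0)--(1,1.2) (7.5,0)--(7.5,1.2);
\draw[thick](2.5,0)--(3.5,1.2) (2.5,1.2)--(3.5,0) (5,0)--(6,1.2) (5,1.2)--(6,0);
\foreach \x in {1,2.5,3.5,5,6,7.5}{\fill(\x,0)circle(2pt);\fill(\x,1.2)circle(2pt);}
\node at (2.5,1.5){$a$};\node at (3.5,1.5){$b$};
\node at (2.5,-0.3){$c$};\node at (3.5,-0.3){$d$};
\foreach \x/\i in {0.4/0,1.75/1,4.25/2,6.75/3,8.1/4}
{\draw[red,dashed](\x,-0.3)--(\x,1.5);\node[red] at (\x,-0.6){$S_{\i}$};}
\end{tikzpicture}
\caption{A chain of length $6$ with two rungs and two squares}
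\end{figure}

The graph $H_r$ is unique up to isomorphism, since in a square we can exchange $a$ with $c$ and, independently, $b$ with $d$. For odd $r$ it is known as the crossed prism.

Let us count the cycles in a ring with $k$ blocks, $s$ squares and cyclomatic number $r$. An edge set with all degrees even meets all the $S_i$ with the same parity. Half of these $2^r$ edge sets contain exactly one edge of each $S_i$. Such a set passes through every block along a path, so it is a cycle.

Every other cycle contains both or neither of the edges of each $S_i$. There are $s$ cycles using no $S_i$. There are $2^s$ edge sets with even degrees which contain all the $S_i$. If $s\geq 1$, then half of them are cycles, because changing the choice in one square switches between one and two components. Each remaining cycle runs back and forth along an \emph{arc}, by which we mean a sequence of $j$ consecutive blocks with $2\leq j\leq k$. There are $k$ arcs for each $j$, and an arc $J$ containing $s(J)$ squares gives $2^{s(J)}$ cycles. So for $s\geq 1$ the number of cycles is
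\begin{equation}\label{eq:ring}
2^{r-1}+s+2^{s-1}+\sum_{J}2^{s(J)}.
\end{equation}
For $s=0$, the ring is a prism or a M\"obius ladder, and the term $2^{s-1}$ must be replaced by $0$ or $1$, respectively. This gives the values in Theorems \ref{thm:planar} and \ref{thm:ES}. For $H_{2q+1}$, the sum in \eqref{eq:ring} is $q\sum_{i=2}^q2^i$. For $H_{2q+2}$, it is $\sum_{i=2}^q(q-i+1)2^i+\sum_{i=1}^q(i+1)2^i$, where the second part counts the arcs containing the rung. In both cases $c(H_r)=h(r)$.

The main work is the upper bound for $3$-edge-connected cubic graphs.

\begin{proposition}\label{prop:key}
Let $r$ be sufficiently large and let $G$ be a $3$-edge-connected cubic graph with cyclomatic number $r$. Then $c(G)\leq h(r)$, with equality only for $H_r$. If $G$ is planar, then $c(G)\leq 2^{r-1}+(r-1)(r-2)$, with equality only for the prism.
\end{proposition}

The reduction to cubic graphs goes back to \cite{ES}. We give the details, since we also need the cases of equality.

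\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:planar}]
In this proof we allow loops and parallel edges. We use two observations. First, if a graph is obtained by gluing two graphs with positive cyclomatic numbers $a$ and $r-a$ at a vertex, then it has at most $2^a+2^{r-a}-2\leq 2^{r-1}$ cycles. Hence a connected graph with minimum degree at least two and more than $2^{r-1}$ cycles has no loop, bridge or cut vertex. Second, contracting a non-loop edge $e$ preserves $r$, and decreases the number of cycles by the number of cycles having $e$ as a chord.

Let $G$ have at least as many cycles as the claimed bound. We may replace $G$ by its core. An edge in a $2$-edge cut is never a chord. Contracting such edges one at a time, we obtain a $3$-edge-connected graph $G_1$ with $c(G_1)=c(G)$.

Suppose that $v$ has degree at least four in $G_1$. Let $e_1,e_2,e_3$ be edges at $v$, chosen consecutive in a drawing in the planar case. Move $e_1$ and $e_2$ from $v$ to a new vertex, and join this vertex to $v$. The result is $3$-edge-connected unless some set $A\not\ni v$ has $|\delta(A)|=3$ and $e_1,e_2\in\delta(A)$. Similarly, moving $e_2$ and $e_3$ works unless some $B\not\ni v$ has $|\delta(B)|=3$ and $e_2,e_3\in\delta(B)$. Suppose that both sets exist. As $v$ is not a cut vertex, $e_3\notin\delta(A)$ and $e_1\notin\delta(B)$, so $A\setminus B$ and $B\setminus A$ are non-empty. Since $e_2$ joins $A\cap B$ to the complement of $A\cup B$,
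$$|\delta(A\setminus B)|+|\delta(B\setminus A)|\leq|\delta(A)|+|\delta(B)|-2=4,$$
a contradiction. So one of the two moves works. Repeating this, we reach a $3$-edge-connected cubic graph $G_2$ with cyclomatic number $r$ and $c(G_2)\geq c(G)$. It is simple, and it is planar in the planar case. By Proposition \ref{prop:key}, $c(G_2)=c(G)$ equals the claimed bound, and $G_2$ is $H_r$ or the prism, as appropriate.

Every edge of a ring is a chord of some cycle. For a rung, use an arc of three blocks with this rung in the middle. For an edge $ab$ of a square, go once around the ring, passing through the square along $adcb$. For an edge of $S_i$, go once around the ring through the other edge of $S_i$, visiting all vertices of $B_i$ and $B_{i+1}$. Since $c(G_2)=c(G_1)$, it follows that $G_2=G_1$. Finally, undoing a contraction at a vertex of degree at most three, without creating a bridge, subdivides an edge. So $G$ is a subdivision of $G_2$.
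\end{proof}

For Proposition \ref{prop:key} we follow the general plan of \cite{GGJ}: we first find a piece of the extremal graph, and then force more and more structure. The role of their empty $K_{2,7}$ is played by a long chain. Indeed, in a plane graph, a chain of rungs is dual to an empty $K_{2,t}$. Our tool for finding it is probabilistic. We choose a random edge set with all degrees even, and show that unless $G$ contains a long chain, this set is very likely to have at least two components.

In Section \ref{sec:short}, we show that a cubic graph with at least $\eps 2^r$ cycles has many disjoint short cycles in every large set with small boundary. In Section \ref{sec:rough}, we use these cycles to find long chains. In Section \ref{sec:fine}, we describe all large $3$-edge-connected cubic graphs with at least $2^{r-1}$ cycles. Section \ref{sec:finish} compares these graphs with each other.

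\section{Preliminaries}

From now on, $G$ is a simple $3$-edge-connected cubic graph with cyclomatic number $r$. For subgraphs, \emph{disjoint} means vertex-disjoint. The length of a cycle $C$ is $|C|$, and $\log$ denotes the logarithm to base $2$.

Let $\Z$ be the cycle space of $G$, that is, the $r$-dimensional vector space over $\mathbb{F}_2$ of edge sets with all degrees even. As $G$ is cubic, every element of $\Z$ is a union of disjoint cycles. Each edge set $S$ \emph{represents} a linear form $Z\mapsto|S\cap Z|\bmod 2$ on $\Z$. The orthogonal complement of $\Z$ consists of the cuts $\delta(A)$. So $S$ and $S'$ represent the same form if and only if $S\triangle S'=\delta(A)$ for some $A\subseteq V(G)$. In particular, by $3$-edge-connectivity, no form is represented by two different single edges.

For a cycle $C$, let $\Lambda(C)$ be the space of forms represented by subsets of $E(C)$. Let $X$ be a uniformly random element of $\Z$, and let $A_C$ be the event that $E(C)\subseteq X$. Note that $c(G)/2^r$ is the probability that $X$ is a cycle, and that in this case exactly one of the events $A_C$ holds.

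The event $A_C$ is a non-empty affine subspace of $\Z$, obtained by fixing the values of the forms in $\Lambda(C)$. Thus $\PP(A_C)=1/|\Lambda(C)|\geq 2^{-|C|}$. If $C$ and $D$ are distinct cycles with a common vertex, then $A_C\cap A_D=\emptyset$. If they are disjoint, then $A_C\cap A_D$ is non-empty and has codimension $\dim(\Lambda(C)+\Lambda(D))$, so
\begin{equation}\label{eq:corr}
\PP(A_C\cap A_D)=|\Lambda(C)\cap\Lambda(D)|\cdot\PP(A_C)\PP(A_D).
\end{equation}
A \emph{link} of two disjoint cycles $C$ and $D$ is a component of $G-(E(C)\cup E(D))$ which meets both $V(C)$ and $V(D)$. There is always at least one link.

\begin{lemma}\label{lem:links}
If two disjoint cycles $C$ and $D$ have $b$ links, then $|\Lambda(C)\cap\Lambda(D)|\leq 2^{b-1}$.
\end{lemma}

\begin{proof}
Choose paths $P_1,\dots,P_b$ from $C$ to $D$, one in each link. For $2\leq j\leq b$, let $Z_j\in\Z$ consist of $P_1$, $P_j$, a path in $C$ and a path in $D$. It suffices to show that a form $\ph\in\Lambda(C)\cap\Lambda(D)$ vanishing on $Z_2,\dots,Z_b$ is zero.

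Let $S\subseteq E(C)$ and $T\subseteq E(D)$ represent $\ph$, and write $S\cup T=\delta(A)$. Every component of $G-(E(C)\cup E(D))$ lies inside or outside $A$. Since $|S\cap Z_j|$ is even, $P_j$ and $P_1$ are on the same side. So we may assume that no link lies in $A$. Let $A'$ be the union of the components in $A$ which meet $C$. Then $A'$ is disjoint from $D$ and $A'\cap V(C)=A\cap V(C)$. Hence $\delta(A')=S$, and $\ph=0$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $C_1,\dots,C_t$ be disjoint cycles of length at most $g$ such that $\Lambda(C_i)\cap\Lambda(C_j)=\{0\}$ for all $i\neq j$. If $c(G)\geq\eps2^r$, then $t\leq 2^{g+2}/\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:corr}, the events $A_{C_i}$ are pairwise independent. Let $N$ count those that hold. Then $N$ has mean $\mu\geq t2^{-g}$ and variance at most $\mu$. If $\mu\geq 2$, then Chebyshev's inequality gives $\eps\leq\PP(N\leq 1)\leq 4/\mu$. So in any case $\mu\leq 4/\eps$.
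\end{proof}

Two disjoint paths $P,Q$ in $G[Y]$, each with a specified first and last vertex, are called \emph{rails} of $Y$ if they come with four distinct edges of $\delta(Y)$: an \emph{entry edge} at each first vertex and an \emph{exit edge} at each last vertex. A rail may consist of a single vertex.

\begin{lemma}\label{lem:rails}
Suppose that $\delta(Y)$ is the disjoint union of two sets $S,S'$ representing a form $\ph\neq0$, and that no single edge with an end in $Y$ represents $\ph$. Then $Y$ has rails with entry edges in $S$ and exit edges in $S'$.
\end{lemma}

\begin{proof}
Add new vertices $s,s'$ to $G[Y]$, and attach the edges of $S$ to $s$ and those of $S'$ to $s'$. Every edge cut separating $s$ from $s'$ has the form $S\triangle\delta(A)$ with $A\subseteq Y$. It represents $\ph$, so it has at least two edges. By Menger's theorem, there are two edge-disjoint paths from $s$ to $s'$. They are internally disjoint because $G$ is cubic.
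\end{proof}

The next lemma recognises chains. A similar structure, called a rope bridge, appears in the work of Costalonga, Reid and Wu on $3$-connected graphs with an edge that lies in no pair of disjoint cycles.

\begin{lemma}\label{lem:chain}
Let $P,Q$ be rails of $Y$ and let $z=|\delta(Y)|-4$. Suppose that every path in $G[Y]$ from the first vertex of a rail to the last vertex of a rail meets every cycle in $G[Y]$. Then $Y$ contains a chain of length at least $(|Y|-16z)/(6z+2)$. If $z=0$, then $Y$ itself is a chain, in which $S_0$ consists of the entry edges and $S_k$ of the exit edges.
\end{lemma}

\begin{proof}
Every cycle in $G[Y]$ meets both rails. Hence the rails have no chords, and every component of $G[Y]-V(P\cup Q)$ is a tree sending at most one edge to each rail. If such a tree has $j$ vertices, then $j+2$ edges leave it, so at least $j$ of them belong to $\delta(Y)$. Therefore these trees have at most $z$ vertices in total.

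Call an edge between $P$ and $Q$ a \emph{step}, and call a vertex of a rail \emph{exceptional} if it is not on a step. The third edge at an exceptional vertex either goes to one of the trees or is one of the $z$ further edges of $\delta(Y)$. So there are at most $3z$ exceptional vertices and at least $(|Y|-4z)/2$ steps.

Two steps \emph{cross} if they appear in different orders on $P$ and $Q$. Suppose that some step crosses two others. Then one of these three steps, say $e$, is the first of the three on one rail and the last on the other. Follow the former rail up to $e$, then $e$, and then the latter rail to its end. This path misses the cycle formed by the other two steps and the parts of the rails between them, a contradiction.

So every step crosses at most one other. Two crossing steps are consecutive on both rails, since a step between them would cross one of them. Thus the steps fall into groups of size one or two, which appear in the same order on both rails. Discard every pair that has an exceptional vertex between its two ends on some rail, and break the sequence of groups at every exceptional vertex. We lose at most $6z$ steps and obtain at most $3z+1$ runs. Each run is a chain whose length is its number of steps, and both assertions follow.
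\end{proof}

The sets $S_0,\dots,S_k$ of a chain all represent the same form, which we call the \emph{form of the chain}. It is non-zero because $G$ has no $2$-edge cut.

\begin{lemma}\label{lem:even}
Let $\ph$ be the form of a chain of length $m$. Then at most $2(m+2)^22^{-m/2}\cdot2^r$ cycles $C$ satisfy $\ph(C)=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the chain. Partition $\Z$ into classes by fixing all edges outside $G[Y]$. As $G[Y]$ is connected, with $2m$ vertices and $3m-2$ edges, every class has size $2^{m-1}$.

A cycle $C$ with $\ph(C)=0$ uses both or neither of the edges of each $S_i$. If a used $S_i$ lies between two unused ones, then all of $C$ lies between those two. Hence either the used or the unused indices form an interval, which leaves at most $(m+2)^2$ possibilities. Given these indices and the class of $C$, there is one choice in each rung and there are at most two in each square. So each class contains at most $(m+2)^22^{m/2}$ such cycles.
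\end{proof}

\section{Finding many short cycles}\label{sec:short}

We say that $U\subseteq V(G)$ has \emph{small boundary} if $|\delta(U)|\leq|U|^{1/20}$. This section is devoted to the following lemma.

\begin{lemma}\label{lem:short}
Let $\eps>0$ and let $u$ be sufficiently large in terms of $\eps$. If $c(G)\geq\eps2^r$ and $U$ is a set of $u$ vertices with small boundary, then $G[U]$ contains at least $u^{1/2}$ disjoint cycles of length at most $(\log u)/100$.
\end{lemma}

If the conclusion fails, then we find a well-connected subgraph of large girth, and show that $X$ is likely to have several components of logarithmic length in it. The subgraph is chosen as in Mader's proof that dense graphs have highly connected subgraphs \cite{Mad}. To find cycles, we count closed walks and show that few of them are degenerate. This is a familiar approach in Tur\'an-type problems; see, for instance, Janzer \cite{Jan}.

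\begin{proof}
Fix $K$ such that $\frac19\ln(K/4)>8/\eps$, and put
$$g=\frac{\log u}{100},\qquad p=\lfloor g/2\rfloor,\qquad \theta=2^{-p},\qquad L=\lfloor K\log u\rfloor,\qquad d=\lceil 3\log L\rceil.$$
Asymptotic notation refers to $u\to\infty$ with $K$ fixed. We have $\theta=\Theta(u^{-1/200})$, so $\theta$ times any fixed power of $L$ tends to zero. Also $L^3\leq2^d\leq2L^3$ and $d=o(g)$.

Suppose that the lemma fails. Delete from $U$ the vertices of a maximal family of disjoint cycles of length at most $g$ in $G[U]$. The remaining set $U_0$ has at least $u/2$ vertices, spans no cycle of length at most $g$, and satisfies $|\delta(U_0)|\leq(g+1)u^{1/2}\leq\theta|U_0|$. Let $W$ be a minimal subset of $U_0$ with
$$|W|\geq L^3\qquad\text{and}\qquad|\delta(W)|\leq\theta|W|+4L,$$
and write $w=|W|$. All walks in this proof are non-backtracking, that is, they never traverse an edge and immediately return along it. The set $W$ has two properties.
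\begin{enumerate}[label=(\alph*)]
\item If $F$ is a set of at most $2L$ edges, then at most one component of $G[W]-F$ has at least $L^3$ vertices.
\item For $j\geq p$, at most $2\theta\cdot2^j$ walks of length $j$ in $G[W]$ have a given first and last vertex.
\end{enumerate}
If (a) fails, then $W$ has a partition into sets $W_1,W_2$ of size at least $L^3$ with at most $2L$ edges between them. Then $|\delta(W_1)|+|\delta(W_2)|\leq\theta w+8L$, so one of them contradicts minimality. For (b), there are at most $2^{j-p+1}$ choices for the first $j-p$ edges, and the rest is determined since $G[W]$ has no cycle of length at most $2p$.

There are $3w2^{\ell-1}$ walks of length $\ell\geq1$ in $G$ starting in $W$. The proportion of them that meet a given vertex set $B$ is at most $(\ell+1)|B|/w$. Let $B_0$ be the set of vertices outside $W$ with a neighbour in $W$. Since $|B_0|/w\leq\theta+4/L^2$, at least half of the walks of length $p$ starting in $W$ stay in $W$. Those with a common first vertex have distinct last vertices, so $w\geq2^{p-1}$. It follows that $|B_0|\leq\theta w+4L\leq9L\theta w$.

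Let $W'$ be the set of vertices whose ball of radius $2d+1$ in $G$ is contained in $W$. Only $O(L^7\theta w)$ vertices are within distance $2d+1$ of $B_0$. Hence, uniformly for $1\leq\ell\leq L$, the number of walks of length $\ell$ in $G[W']$ is
\begin{equation}\label{eq:walks}
(3/2-o(1))\,w2^{\ell}.
\end{equation}
Let $\CC$ be the set of cycles of length at most $L$ in $G[W']$, and let $\mu=\sum_{C\in\CC}2^{-|C|}$.

\begin{claim}\label{claim:mass}
$\mu>8/\eps$.
\end{claim}

\begin{proof}
A \emph{tour} is a closed walk $v_0v_1\dots v_j$ in $G[W']$, with $v_j=v_0$ and $0<j\leq L$, which also satisfies $v_{j-1}\neq v_1$. Its \emph{weight} is $2^{-j}$. Let $x_s$ be the total weight of the tours of length $2s$.

Let $2\log u\leq\ell\leq L/2$. By \eqref{eq:walks} and the Cauchy--Schwarz inequality, at least $(9/4-o(1))4^\ell$ ordered pairs of walks of length $\ell$ in $G[W']$ have the same first vertex and the same last vertex. As $2^\ell\geq u^2$, only $o(4^\ell)$ of them consist of two equal walks. From any other pair, delete the longest common initial and final segments, with $i$ and $j$ edges respectively. The rest of the first walk, followed by the reverse of the rest of the second, is a tour of length $2(\ell-i-j)$. Given $i$, $j$ and the tour, there are at most $2^{i+j}$ possible pairs. Grouping by $t=i+j$, we get
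$$2\leq\sum_{0\leq t<\ell}(t+1)2^{-t}x_{\ell-t}.$$
Divide by $\ell$, use $1/\ell\leq1/(\ell-t)$ on the right, and sum over $\ell$. Since $\sum_{t\geq0}(t+1)2^{-t}=4$, this gives
\begin{equation}\label{eq:tours}
\sum_{1\leq s\leq L/2}\frac{x_s}{s}\geq\frac12\ln(K/4)-o(1).
\end{equation}

A cycle of length $2s$ is traced by $4s$ tours of length $2s$. So the tours without a repeated vertex contribute at most $4\mu$ to the left side of \eqref{eq:tours}. Any other tour, read cyclically, consists of a traversal of some $C\in\CC$ followed by a closed walk of positive length. This closed walk contains a cycle, so it is longer than $p$. Given $C$, there are at most $2L$ choices for its traversal, $L$ for the length of the closed walk, and $L$ for the position of $v_0$. By (b), the total weight of these tours is at most $4L^3\theta\mu=o(\mu)$. Thus $(4+o(1))\mu\geq\frac12\ln(K/4)-o(1)$, and $\mu\geq\frac19\ln(K/4)>8/\eps$.
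\end{proof}

\begin{claim}\label{claim:links}
Two disjoint cycles $C,D\in\CC$ have at most $(500K)^2+1$ links. If their distance is greater than $2d+1$, then they have exactly one.
\end{claim}

\begin{proof}
Let $F=E(C)\cup E(D)$. Call a link \emph{short} if it contains a path of length at most $2d+1$ from $C$ to $D$. We first show that at most one link is not short.

Take a path from $C$ to $D$ in a link $J$ that is not short. For any vertex of $J$, a shortest path in $G$ from it to $C\cup D$ lies in $J$. If all vertices of our path were within distance $d$ of $C\cup D$, then two consecutive ones would be joined in $J$ to $C$ and to $D$, respectively, by paths of length at most $d$. Then $J$ would be short. So some $v\in J$ has distance exactly $d+1$ from $C\cup D$. The ball of radius $d$ around $v$ avoids $C\cup D$, and it lies in $W$ by the definition of $W'$. As $d\leq p$, it has at least $2^d\geq L^3$ vertices. Thus $J$ contains a component of $G[W]-F$ with at least $L^3$ vertices. By (a), there is at most one such link. This proves the second assertion.

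Now partition each of $V(C)$ and $V(D)$ into at most $500K$ subpaths with at most $g/4$ vertices each. In each short link, choose a path of length at most $2d+1$ from $C$ to $D$. These paths are disjoint and lie in $G[W]$. If two of them joined the same pair of subpaths, then $G[W]$ would contain a cycle of length at most $g/2+4d+2\leq g$. So there are at most $(500K)^2$ short links.
\end{proof}

Consider the random variable
$$N=\sum_{C\in\CC}\frac{2^{-|C|}}{\PP(A_C)}\mathbf{1}_{A_C}.$$
Its mean is $\mu$. All coefficients are at most one, so $N\leq1$ whenever $X$ is a cycle, and the diagonal terms contribute at most $\mu$ to the variance.

By \eqref{eq:corr}, Lemma \ref{lem:links} and Claim \ref{claim:links}, the terms of two distinct cycles $C,D$ are independent if the distance between the cycles exceeds $2d+1$. Otherwise their covariance is at most $2^{(500K)^2}2^{-|C|-|D|}$. There are $O(L^7)$ vertices within distance $2d+1$ of a given $C$. By (b), the sum of $2^{-|D|}$ over the cycles $D\in\CC$ through a given vertex is at most $2L\theta$. Therefore
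$$\operatorname{Var}N\leq\mu+O(L^8\theta)\mu\leq2\mu.$$
Chebyshev's inequality and Claim \ref{claim:mass} now give $c(G)/2^r\leq\PP(N\leq1)\leq8/\mu<\eps$, a contradiction.
\end{proof}

\section{The rough structure of graphs with many cycles}\label{sec:rough}

Our next goal is to find long chains in every large part of $G$.

\begin{proposition}\label{prop:rough}
For every $\eps>0$ and every $m$ there is an integer $u_0$ with the following property. If $c(G)\geq\eps2^r$, then every $U\subseteq V(G)$ with $|U|\geq u_0$ and $|\delta(U)|\leq4$ contains a chain of length at least $m$.
\end{proposition}

By Lemma \ref{lem:indep}, many of the cycles given by Lemma \ref{lem:short} must share a non-zero form. Such cycles cut $G$ into cyclically arranged pieces.

\begin{lemma}\label{lem:order}
Let $C_1,\dots,C_t$ be disjoint cycles, where $t\geq3$, and let the sets $T_i\subseteq E(C_i)$ all represent the same non-zero form. After renumbering, there is a partition of $V(G)$ into non-empty sets $U_1,\dots,U_t$ such that $T_i$ is the set of edges between $U_{i-1}$ and $U_i$ (where $U_0=U_t$), and no other edge joins two different parts.
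\end{lemma}

\begin{proof}
For $j\geq2$, write $T_1\cup T_j=\delta(Y_j)$. As $C_1$ is connected, $Y_j\cap V(C_1)$ is determined by $T_1$ up to complementation. So we may assume that it is the same for all $j$.

Let $j,k\geq2$ be distinct. The cycle $C_j$ contains no edge of $\delta(Y_k)$, so it lies inside or outside $Y_k$. Put $R=Y_j\setminus Y_k$ in the first case and $R=Y_k\setminus Y_j$ in the second. Then $R$ is disjoint from $C_1$ and $C_j$, so $\delta(R)\subseteq T_k$. Since $C_k$ lies inside or outside $Y_j$, the set $\delta(R)$ is either empty or all of $T_k$. But $T_k$ is not a cut, so $\delta(R)=\emptyset$ and hence $R=\emptyset$.

We may therefore renumber so that $Y_2\subsetneq\dots\subsetneq Y_t$. Let $U_1=Y_2$, let $U_j=Y_{j+1}\setminus Y_j$ for $2\leq j<t$, and let $U_t=V(G)\setminus Y_t$. Among the cuts $\delta(Y_j)$, an edge of $T_1$ lies in all, an edge of $T_i$ with $i\geq2$ lies only in $\delta(Y_i)$, and any other edge lies in none. The lemma follows.
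\end{proof}

\begin{definition}
Let $C,C'$ be disjoint cycles and let $I$ be a vertex set disjoint from both. A \emph{route} is a path in $G[I]$ whose first vertex has a neighbour on $C$ and whose last vertex has a neighbour on $C'$. The triple $(C,I,C')$ is a \emph{corridor} of \emph{size} $|I|$ if
\begin{itemize}
\item every edge of $\delta(I)$ has an end on $C$ or $C'$,
\item there are two disjoint routes, and
\item $|C|+|C'|\leq|I|^{1/20}$.
\end{itemize}
The vertex set of the corridor is $V(C)\cup I\cup V(C')$.
\end{definition}

In a corridor we have $|\delta(I)|\leq|C|+|C'|$, so $I$ has small boundary.

\begin{lemma}\label{lem:corridor}
Let $\eps>0$ and let $u$ be sufficiently large in terms of $\eps$. If $c(G)\geq\eps2^r$ and $U$ is a set of $u$ vertices with small boundary, then $U$ contains a corridor of size at least $u^{1/10}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:short}, $G[U]$ contains at least $u^{1/2}$ disjoint cycles of length at most $g=(\log u)/100$. Each of their spaces $\Lambda(C)$ has at most $2^g=u^{0.01}$ elements. Suppose that every non-zero form lies in fewer than $u^{1/5}$ of these spaces. Then we can greedily choose at least $u^{0.29}$ of the cycles whose spaces pairwise intersect in $\{0\}$, contradicting Lemma \ref{lem:indep}.

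So there are $t\geq u^{1/5}$ of these cycles, $C_1,\dots,C_t$, and sets $T_i\subseteq E(C_i)$ representing a common form $\ph\neq0$. Take the partition from Lemma \ref{lem:order}. Note that $V(C_i)\subseteq U_{i-1}\cup U_i$. Call a part \emph{bad} if it is not contained in $U$, or if it contains an end of a single edge representing $\ph$. If $U_i\not\subseteq U$, then some edge leaves $U_i\setminus U$. This edge is in no $T_j$, so it lies inside $U_i$ and belongs to $\delta(U)$. Hence at most $u^{1/20}+2$ parts are bad.

After a cyclic shift, we may assume that none of $U_1,\dots,U_k$ is bad, where $k=\lfloor u^{1/8}\rfloor$. Let $Y$ be their union, so that $\delta(Y)=T_1\cup T_{k+1}$. Put $C=C_1$, $C'=C_{k+1}$ and $I=Y\setminus V(C\cup C')$. Every edge leaving $I$ ends on $C$ or $C'$. By Lemma \ref{lem:rails}, $G[Y]$ contains two disjoint paths from $C$ to $C'$. There is no edge between $C$ and $C'$, so each of these paths contains a route. Finally, $|I|\geq k-2g\geq u^{1/10}$ and $|C|+|C'|\leq2g\leq|I|^{1/20}$.
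\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Let $u_1$ be large in terms of $\eps$ and $m$. Call a corridor \emph{moderate} if its size is at least $u_1^{1/10}$ and less than $u_1$. Such a corridor has at most $2u_1$ vertices.

Every set of at least $u_1$ vertices with small boundary contains a moderate corridor. Indeed, apply Lemma \ref{lem:corridor} to this set, then to the set $I$ of the resulting corridor, and so on. The sizes strictly decrease, and the first size below $u_1$ is at least $u_1^{1/10}$.

Call a corridor $(C,I,C')$ \emph{defective} if some cycle $D$ in $G[I]$ is disjoint from some route $R$. In this case $C$, $C'$, $R$ and two further edges form a connected subgraph of the corridor which is disjoint from $D$ and meets every path from $D$ to a vertex outside $I$. Hence $D$ has exactly one link with any cycle disjoint from the corridor.

Take a maximal family of disjoint defective moderate corridors, and choose such a cycle $D$ in each. By Lemmas \ref{lem:links} and \ref{lem:indep}, the family has at most $2^{u_1+2}/\eps$ members. So the union $B$ of their vertex sets has size bounded in terms of $\eps$ and $m$.

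Let $U$ be as in the proposition. Then $|\delta(U\setminus B)|\leq4+3|B|$. So if $u_0$ is large enough, then $U\setminus B$ has small boundary and at least $u_1$ vertices. It contains a moderate corridor $(C,I,C')$, which is not defective by maximality. Its two disjoint routes are rails of $I$, and Lemma \ref{lem:chain} applies with $z\leq|I|^{1/20}$. As $|I|\geq u_1^{1/10}$ and $u_1$ is large, we obtain a chain of length at least $m$.
\end{proof}

\section{The fine structure of near-extremal graphs}\label{sec:fine}

A \emph{capped chain} is a cubic graph consisting of a chain and two further adjacent vertices $x,y$, where $x$ is incident with both edges of $S_0$ and $y$ with both edges of $S_k$.

\begin{lemma}\label{lem:fine}
There is an absolute constant $\gamma>0$ such that if $r$ is sufficiently large and $c(G)\geq(\frac12-\gamma)2^r$, then $G$ is a ring or a capped chain.
\end{lemma}

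\begin{proof}
Let $u_0$ be given by Proposition \ref{prop:rough} for $\eps=2/5$ and $m=40$, and let $\gamma=\min\{1/100,\,2^{-u_0-1}\}$. Since $r$ is large, Proposition \ref{prop:rough} with $U=V(G)$ gives a chain $Y_0$ as long as we wish. Let $\ph$ be its form. Call $Z\in\Z$ \emph{winding} if $\ph(Z)=1$. By Lemma \ref{lem:even}, we may assume that fewer than $\gamma2^r$ cycles are non-winding.

Every chain of length at least $40$ has form $\ph$. Indeed, suppose that one has form $\ph'\neq\ph$. By Lemma \ref{lem:even}, $\ph'$ vanishes on at most $2^r/100$ cycles. Only $2^r/4$ elements of $\Z$ have $\ph=\ph'=1$. So $c(G)\leq(\frac14+\frac{2}{100})2^r$, a contradiction.

Call $U\subseteq V(G)$ a \emph{segment} if $\delta(U)$ is the disjoint union of two sets of two edges, each representing $\ph$. The set $Y_0$ is a segment, and so is the complement of any segment. By $3$-edge-connectivity, every segment induces a connected subgraph.

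\begin{claim}\label{claim:meet}
Every non-winding cycle meets every winding cycle.
\end{claim}

\begin{proof}
Suppose that a non-winding cycle $D$ is disjoint from a winding cycle $D'$. If a set of two edges represents $\ph$, then $D'$ uses exactly one of them, and so $D$ uses neither. In particular, $D$ lies in $Y_0$ or in its complement. Let $U$ be a minimal segment containing $D$, with $\delta(U)=S\cup S'$ as in the definition.

Suppose that $|U|\geq u_0$. Then $U$ contains a chain of length at least $40$, so some set $T$ of two edges of $G[U]$ represents $\ph$. Write $S\cup T=\delta(A)$. The graph $G-U$ is connected and contains no edge of this cut, so we may assume that $A\subseteq U$. Then $\delta(U\setminus A)=S'\cup T$. Thus $A$ and $U\setminus A$ are smaller segments, and one of them contains $D$. This contradicts minimality.

Hence $|D|\leq|U|<u_0$. The winding elements of $\Z$ containing $D$ form an affine subspace of codimension at most $|D|+1\leq u_0$, which is non-empty as it contains $D\cup D'$. None of its elements is a cycle. Therefore
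$$c(G)<\left(\tfrac12-2^{-u_0}+\gamma\right)2^r\leq\left(\tfrac12-\gamma\right)2^r,$$
a contradiction.
\end{proof}

Let $Y$ be a segment with $\delta(Y)=S\cup S'$, and suppose that no single edge with an end in $Y$ represents $\ph$. By Lemma \ref{lem:rails}, $Y$ has rails with entry edges $S$ and exit edges $S'$. Take a path in $G[Y]$ from the first vertex of a rail to the last vertex of a rail. Together with an edge of $S$, an edge of $S'$ and a path in $G-Y$, it forms a winding cycle. All cycles in $G[Y]$ are non-winding, so by Claim \ref{claim:meet} they all meet this path. By Lemma \ref{lem:chain}, $Y$ is a chain from $S$ to $S'$.

If no single edge represents $\ph$, then this applies to both $Y_0$ and its complement, and $G$ is a ring. Otherwise exactly one edge $xy$ represents $\ph$. Then so do the two other edges at $x$, taken together, and likewise the two other edges at $y$. The argument applies to $Y=V(G)\setminus\{x,y\}$, and $G$ is a capped chain.
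\end{proof}

\section{Completing the proof of Proposition \ref{prop:key}}\label{sec:finish}

It remains to compare rings and capped chains on the same number of vertices.

\begin{lemma}\label{lem:compare}
Let $r$ be sufficiently large. Every ring or capped chain on $2r-2$ vertices, other than $H_r$, has fewer than $h(r)$ cycles.
\end{lemma}

\begin{proof}
Let $m=r-1$ and $q=\lfloor m/2\rfloor$. For large $r$ we have $h(r)-2^{r-1}\geq2q\cdot2^q$. Let $G$ have $s$ squares and $t$ rungs.

Suppose first that $G$ is a ring, so $2s+t=m$. The arcs with a given first block which end in a square contain distinct numbers of squares. So the arcs ending in a square contribute at most $(s+t)2^{s+1}$ to the sum in \eqref{eq:ring}. By fixing the last block instead, we see that arcs from a square to a rung contribute at most $t2^{s+1}$. Arcs from a rung to a rung contribute at most $t^22^s$. Hence
$$c(G)-2^{r-1}\leq(2+2s+4t+t^2)2^s=\big(m+(t+1)(t+2)\big)2^s.$$
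As $G$ is not $H_r$, we have $j=q-s\geq1$. Also $t\leq2j+1$, and $(2j+2)(2j+3)2^{-j}\leq11$ for all $j\geq1$. So the right side is at most $(m/2+11)2^q\leq(q+12)2^q<2q\cdot2^q$.

Suppose now that $G$ is a capped chain, so $2s+t=m-1\leq2q$. At most $2^{r-1}$ cycles contain $xy$. Every other cycle is a square, or runs back and forth along an interval of at least two members of the sequence $x,B_1,\dots,B_k,y$. An interval containing $i$ squares gives $2^i$ cycles. Intervals with a square at both ends contribute at most $\sum_{i=1}^s(s-i+1)2^i\leq4\cdot2^s$. Those with a square at exactly one end contribute at most $4(t+2)2^s$, and the rest at most $(t+2)^22^s$. Thus
$$c(G)-2^{r-1}\leq\big((t+4)^2+1\big)2^{q-t/2}\leq19\cdot2^q<2q\cdot2^q,$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may assume that $c(G)\geq2^{r-1}$. By Lemma \ref{lem:fine}, $G$ is a ring or a capped chain. The first assertion now follows from Lemma \ref{lem:compare}.

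Let $G$ be planar. If it has a square $abcd$, then the remaining vertices split into two connected sets joined by an edge, one adjacent to $a$ and $c$ and the other to $b$ and $d$. Contracting these sets gives $K_{3,3}$. So all blocks are rungs. The M\"obius ladder is not planar either, so $G$ is the prism or a capped chain with $r-2$ rungs. The latter has at most $2^{r-1}+\binom r2$ cycles, which is less than $2^{r-1}+(r-1)(r-2)$ for $r\geq5$.
\end{proof}

\section{Concluding remarks}

We have not tried to estimate how large $r$ must be. Theorem \ref{thm:main} does fail for some small values: the Petersen graph has $r=6$ and $57$ cycles, whereas $h(6)=56$.

Lemma \ref{lem:fine} shows that there is a gap below the constant $\frac12$: every large $3$-edge-connected cubic graph other than a ring or a capped chain has fewer than $(\frac12-\gamma)2^r$ cycles. Proposition \ref{prop:rough} gives information far below this range. Every chain of length at least two contains a $4$-cycle, so a $3$-edge-connected cubic graph without $4$-cycles has only $o(2^r)$ cycles. The decay given by our proof is very slow, and it would be interesting to find the correct order of magnitude.

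Our results on induced cycles require $n\geq5r-5$, that is, at most $6n/5$ edges. With more edges, there are too few vertices to destroy all chords by subdivision. In particular, our method does not determine the maximum total number of induced cycles in a planar graph when only the number of vertices is prescribed.

\begin{thebibliography}{99}

\bibitem{Ahr} W. Ahrens. \"Uber das Gleichungssystem einer Kirchhoff'schen galvanischen Stromverzweigung. \emph{Math. Ann.} 49 (1897), 311--324.

\bibitem{AT} R. E. L. Aldred and C. Thomassen. On the maximum number of cycles in a planar graph. \emph{J. Graph Theory} 57 (2008), 255--264.

\bibitem{CM} C. Cox and R. R. Martin. Counting paths, cycles, and blow-ups in planar graphs. \emph{J. Graph Theory} 101 (2022), 521--558.

\bibitem{ES} R. C. Entringer and P. J. Slater. On the maximum number of cycles in a graph. \emph{Ars Combin.} 11 (1981), 289--294.

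\bibitem{GGJ} D. Ghosh, E. Gy\H{o}ri, O. Janzer, A. Paulos, N. Salia and O. Zamora. The maximum number of induced $C_5$'s in a planar graph. \emph{J. Graph Theory} 99 (2022), 378--398.

\bibitem{pent} E. Gy\H{o}ri, A. Paulos, N. Salia, C. Tompkins and O. Zamora. The maximum number of pentagons in a planar graph. \emph{J. Graph Theory} 108 (2025), 229--256.

\bibitem{HS} S. L. Hakimi and E. F. Schmeichel. On the number of cycles of length $k$ in a maximal planar graph. \emph{J. Graph Theory} 3 (1979), 69--86.

\bibitem{HMW} E. Heath, R. R. Martin and C. Wells. The maximum number of odd cycles in a planar graph. \emph{J. Graph Theory} 108 (2025), 745--780.

\bibitem{Jan} O. Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. \emph{Israel J. Math.} 253 (2023), 813--840.

\bibitem{LW} Z. Liu and C. Wu. A sharp asymptotic bound for odd cycles in planar graphs. arXiv:2608.13162, 2026.

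\bibitem{Lv} Z. Lv, E. Gy\H{o}ri, Z. He, N. Salia, C. Tompkins and X. Zhu. The maximum number of copies of an even cycle in a planar graph. arXiv:2205.15810, 2022.

\bibitem{Mad} W. Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{MS} N. Morrison and A. Scott. Maximising the number of induced cycles in a graph. \emph{J. Combin. Theory Ser. B} 126 (2017), 24--61.

\bibitem{Sav} M. Savery. Planar graphs with the maximum number of induced 4-cycles or 5-cycles. arXiv:2108.00526, 2021.

\end{thebibliography}
\end{document}
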